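\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\title[Simultaneous resolution]{Simultaneous resolution of families of symplectic varieties}
\author{Claude}
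\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the simultaneous resolution theorem of Brieskorn and Artin to
symplectic varieties of any dimension, which need be neither proper nor conical.
In an arbitrary family, every $\QQ$-factorial terminalization of a fibre extends,
after a finite base change, to a locally trivial terminalization of a
neighbourhood of that fibre. For one-parameter families with smooth general fibre
we obtain a global simultaneous resolution by an algebraic space. We deduce that
the existence of a projective symplectic resolution is preserved under
specialization, and we illustrate the results with smoothings of symmetric
products of surfaces.
\end{abstract}

\maketitle

A family of surfaces with rational double points can be resolved simultaneously,
once one allows a finite base change. This goes back to Atiyah for nodes, and to
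Brieskorn \cite{Br} and Tjurina \cite{Tj} in general. Artin \cite{Ar74} gave an
algebraic construction and showed that its natural setting is the category of
algebraic spaces. The theorem is a basic tool in the study of degenerations of
$K3$ surfaces.

The higher dimensional counterparts of rational double points are the symplectic
singularities of Beauville \cite{Be}, and one would like to know whether their
families can always be resolved in the same way. This is known in two situations.
For \emph{projective} symplectic varieties it follows from Namikawa's comparison
of Kuranishi spaces \cite{Na01,Na06}, which was refined by Markman \cite{Ma} and
applied to degenerations of hyperk\"ahler manifolds in \cite{KLSV}. For
\emph{conical} symplectic varieties it is due to Namikawa
\cite{Na08,Na11,Na10}, after work of Ginzburg and Kaledin \cite{GK} on quotient
singularities. Many natural examples, such as character varieties and symmetric
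products of open surfaces, are of neither kind. In this paper we remove both
hypotheses.

Let us explain what we take from Namikawa's work, and what has to be added. For an
affine symplectic variety $X$ with a $\QQ$-factorial terminalization $Y$, he shows
in \cite{Na11} that the \emph{formal} Poisson deformation space of $Y$ is a finite
cover of that of $X$. This is our main input. He then uses the contracting
$\CC^*$-action twice, to algebraize the formal deformations and to show that $Y$
deforms locally trivially. We replace it by approximation in the first step,
in the spirit of Artin, and by mixed Hodge theory in the second. If $X$ is not
affine there is a third difficulty. Simultaneous resolutions are not unique, so
those found on the members of an affine cover need not agree on overlaps. We show
that the choices can be made freely at the generic points of the codimension two
singular locus, and that they then propagate uniquely. The tangent space argument
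for this is modelled on the description of the Weyl group in \cite{Ma,Na10}.

\subsection{The main results}

Let $f\colon X\to S$ be a family of symplectic varieties (Definition
\ref{def:family}) over a normal variety, and let $0\in S$ be a point. We fix a
$\QQ$-factorial terminalization $\pi_0\colon Y_0\to X_0$ of the fibre.

\begin{theorem}\label{intro:main}
After replacing $S$ by an \'etale neighbourhood of $0$, there are a finite
surjection $S'\to S$ with a single point over $0$, an open neighbourhood $N$ of
$X_0$ in $(X\times_SS')^{\an}$, and a proper holomorphic map $\pi\colon Y\to N$
such that:
\begin{enumerate}[\upshape(i)]
\item the fibre of $\pi$ over $0$ is $\pi_0$;
\item $Y\to S'$ is locally trivial;
\item for every $t\in S'$, the space $Y_t$ is terminal and $Y_t\to N_t$ is
bimeromorphic and crepant.
\end{enumerate}
If $X$ is affine, one can instead take $N$ to be an \'etale neighbourhood of $X_0$
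and $\pi$ to be projective.
\end{theorem}

Over a base of higher dimension we make no assertion away from the chosen fibre.
Over a curve the construction becomes global and algebraic.

\begin{theorem}\label{intro:curve}
Let $S$ be a smooth curve and assume that the general fibre of $f$ is smooth. Then
there are a finite surjection $S'\to S$ of smooth curves and a proper morphism of
algebraic spaces $Y\to X\times_SS'$, such that $Y\to S'$ is smooth and each
$Y_t\to X_t$ is a crepant resolution. Over each singular fibre, $Y_t$ can be
prescribed to be any $\QQ$-factorial terminalization of $X_t$.
\end{theorem}

In particular all these terminalizations are smooth. This is an instance of the
following result, in which the base is arbitrary.

\begin{theorem}\label{intro:special}
If the geometric generic fibre of a family of symplectic varieties has a
projective crepant resolution, then so does every fibre.
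\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:poisson} collects the results of Namikawa that we need and
supplements them. In Section \ref{sec:formal} we solve the formal problem for a
fibre which is not necessarily affine. Section \ref{sec:alg} passes from formal to
algebraic families, and ends with the proof of Theorem \ref{intro:main}. Theorems
\ref{intro:curve} and \ref{intro:special} are proved in Section \ref{sec:curves},
where we also compute the nearby cycles. Two examples are discussed in Section
\ref{sec:examples}.

\subsection{Notation}

We work over $\CC$. Varieties are quasi-projective, and points are closed unless we
say otherwise. The local rings over which we deform are noetherian with residue
field $\CC$. Cohomology with constant coefficients refers to the classical
topology.

A \emph{symplectic variety} is a normal variety $X$ with a symplectic form on
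$X_{\reg}$ which extends to a regular form on one, and hence any, resolution. Its
singularities are rational and Gorenstein, and the form defines a Poisson bracket
on $\OO_X$. A \emph{$\QQ$-factorial terminalization} is a projective crepant
birational morphism $Y\to X$ with $Y$ terminal and $\QQ$-factorial. It exists by
\cite[Cor.~1.4.3]{BCHM}, it is an isomorphism over $X_{\reg}$, and $Y$ is again
symplectic.

An \emph{\'etale neighbourhood} of a closed subscheme is an \'etale morphism which
is an isomorphism over that subscheme. A morphism $Y\to S$ is \emph{locally
trivial} if, for each $t\in S$ and $y\in Y_t$, the analytic germs $(Y,y)$ and
$(Y_t,y)\times(S,t)$ are isomorphic over $S$.

\section{Poisson deformations}\label{sec:poisson}

In this section we recall the formal deformation theory of an affine symplectic
variety and of its terminalization. We add a comparison of their infinitesimal
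automorphisms, and we remove an analytic hypothesis from Namikawa's local
triviality theorem.

\subsection{Setup}

\begin{definition}\label{def:family}
A \emph{family of symplectic varieties} is a flat morphism of varieties
$f\colon X\to S$, together with an $\OO_S$-linear Poisson bracket on $\OO_X$, such
that every fibre with its induced bracket is a symplectic variety.
\end{definition}

On the smooth locus of $f$, the bracket is inverse to a closed relative $2$-form,
which we denote by $\sigma$.

A \emph{Poisson deformation} of a symplectic variety $X$ over an Artin local ring
$(A,\mm)$ is a flat $A$-scheme $X_A$ with an $A$-linear Poisson bracket, and with a
Poisson identification of its closed fibre with $X$. We write $\PD_X(A)$ for the
set of isomorphism classes, and $T_X=\PD_X(\CC[\epsilon])$.

\subsection{The affine case}

For the rest of this section $X$ is an affine symplectic variety and
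$\pi\colon Y\to X$ is a $\QQ$-factorial terminalization. Since $H^1(Y,\OO_Y)=0$,
the rule $Y_A\mapsto\Spec H^0(\OO_{Y_A})$ defines a morphism
$\pi_*\colon\PD_Y\to\PD_X$.

\subsubsection{Namikawa's theorem}

Let $U\subset X$ be the open set where $X$ is smooth, or is analytically the
product of a rational double point and a smooth germ. Put $\Sigma=\Sing U$ and
$\tU=\pi^{-1}(U)$. Then $X\setminus U$ has codimension at least $4$ \cite{Ka}, the
map $\tU\to U$ is the minimal resolution, and $Y\setminus\tU$ has codimension at
least $2$ \cite[\S5]{Na11}. As $X$ is Cohen--Macaulay with rational singularities,
we have $H^1(\tU,\OO_{\tU})=0$. Let $m(X)$ be the number of exceptional prime
divisors of $\pi$. Each of them dominates a component of $\Sigma$.

\begin{theorem}[{Namikawa \cite[Props.~1.11, 4.2 and \S5]{Na11}}]\label{thm:nam}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item The functors $\PD_X$ and $\PD_Y$ have prorepresentable hulls $R_X$ and $R_Y$.
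These are regular of the same dimension, and $\pi_*$ induces a finite
homomorphism $R_X\to R_Y$.
\item Restriction gives $T_X=T_U$, and there is an exact sequence
\[
0\to H^2(U,\CC)\to T_X\to H^0(\Sigma,\HH).
\]
Here $\HH$ is a local system on $\Sigma$, namely the sheaf of germs of first order
deformations of $U^{\an}$ which underlie Poisson deformations. One has
$\dim H^0(\Sigma,\HH)=m(X)$.
\item Restriction gives $T_Y=T_{\tU}=H^2(\tU,\CC)$, and there is an exact sequence
\[
0\to H^2(U,\CC)\xrightarrow{\pi^*}T_Y\to H^0(U,R^2\pi_*\CC)\to0,
\]
whose last term has dimension $m(X)$.
\end{enumerate}
\end{theorem}

We note three consequences. By (i), the ring $R_Y$ is free over $R_X$. Since
$\dim T_X=\dim T_Y$, the last map in (ii) is surjective. Finally,
\begin{equation}\label{eq:section}
\pi_*\pi^*a=a\qquad\text{for all } a\in H^2(U,\CC).
\end{equation}
Indeed, both identifications with cohomology come from describing a first order
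deformation by a \v Cech cocycle of reflexive $1$-forms and $2$-forms, which modify
the gluing and the symplectic form respectively. Such a cocycle on $U$ pulls back
to a cocycle of regular forms on $\tU$, and the deformation of $\tU$ so obtained
maps to the given deformation of $U$.

\subsubsection{Infinitesimal automorphisms}

For a Poisson $A$-scheme $Z$ let $P(Z)$ be the module of $A$-linear derivations of
$\OO_Z$ which preserve the bracket. The automorphisms of a Poisson deformation are
the exponentials of those elements of $P$ which vanish modulo $\mm$. On a smooth
symplectic $A$-scheme, $P$ is the module of closed relative $1$-forms.

\begin{lemma}\label{lem:aut}
Let $Y_A$ be a Poisson deformation of $Y$, and let $X_A=\pi_*Y_A$. Then
$P(X_A)=P(Y_A)=P(\tU_A)$. In particular, every automorphism of the deformation
$X_A$ lifts to $Y_A$.
\end{lemma}

\begin{proof}
On a flat deformation of a normal variety, functions extend across subsets of
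codimension two. This gives $P(Y_A)=P(\tU_A)$. Acting on global functions defines
a map $P(Y_A)\to P(X_A)$, which is injective because $Y_A\to X_A$ is an isomorphism
on a schematically dense open set.

Let $D\in P(X_A)$, and let $\alpha$ be the corresponding closed $1$-form on the
smooth locus. A point of $\Sigma$ has an analytic neighbourhood whose regular part
has finite fundamental group. There $\alpha=dh$ by the relative Poincar\'e lemma,
and $h$ extends across $\Sigma$. So $D$ is locally the Hamiltonian derivation of
$h$, and it lifts to the Hamiltonian derivation of $\pi^*h$. Thus $D$, viewed as a
rational derivation on $\tU_A$, is holomorphic and therefore regular.
\end{proof}

The next lemma follows the argument of \cite[\S2]{Na11}. We include it in order to
have the statement for every affine $X$.

\begin{lemma}\label{lem:prorep}
The rings $R_X$ and $R_Y$ prorepresent $\PD_X$ and $\PD_Y$.
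\end{lemma}

\begin{proof}
By Schlessinger's criterion it suffices to lift automorphisms along surjections
$A'\to A$, and for this it suffices to lift elements of $P$. The relative de Rham
cohomology of $\tU_A$ is $H^*(\tU,\CC)\otimes A$, and $H^1(\OO_{\tU_A})=0$. Hence
there is an exact sequence
\[
H^0(\OO_{Y_A})\to P(Y_A)\to H^1(\tU,\CC)\otimes A\to0.
\]
Both outer terms lift along $A'\to A$, which proves the claim for $Y$.

Now let $X_{A'}$ be given. It is induced by a homomorphism $R_X\to A'$, so over the
finite free $A'$-algebra $A'\otimes_{R_X}R_Y$ it comes from a deformation of $Y$.
The formation of $P$ commutes with finite free base change. By Lemma \ref{lem:aut}
and the case of $Y$, the map $P(X_{A'})\to P(X_A)$ becomes surjective after this
base change. Hence it is surjective.
\end{proof}

\subsection{Local triviality}

We call $Y^{\an}$ \emph{$\QQ$-factorial} if every reflexive coherent analytic sheaf
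of rank one on it has an invertible reflexive power. Namikawa proves in
\cite[Thm.~17]{Na08} that, if $Y^{\an}$ is $\QQ$-factorial, then every Poisson
deformation of $Y$ is locally trivial as a flat deformation. This hypothesis is in
fact automatic. The last step of the following proof is that of Koll\'ar--Mori
\cite[12.1.4]{KM92}.

\begin{lemma}\label{lem:qfact}
If $Y$ is a $\QQ$-factorial variety with rational singularities, then $Y^{\an}$ is
$\QQ$-factorial.
\end{lemma}

\begin{proof}
Let $\rho\colon Z\to Y$ be a projective resolution, and let $\overline Z$ be a
smooth projective compactification of $Z$. Given a reflexive analytic sheaf
$\mathscr F$ of rank one, let $L=(\rho^*\mathscr F)^{\vee\vee}$. This is a line
bundle on $Z^{\an}$.

Choose finitely many $\rho$-contracted curves whose classes span the same subspace
of $H_2(Z,\QQ)$ as all contracted curves, and let $C$ be the disjoint union of
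their normalizations. By \cite[Cor.~3.2.18]{De}, the groups $H^2(\overline Z,\QQ)$
and $H^2(Z,\QQ)$ have the same image in $H^2(C,\QQ)$. The latter is of type $(1,1)$,
and polarizable Hodge structures are semisimple. So the image of $c_1(L)$ is the
image of a Hodge class on $\overline Z$. By the Lefschetz $(1,1)$-theorem there is
an algebraic $\QQ$-divisor $D$ on $Z$ which has the same degree as $L$ on every
contracted curve. Since $Y$ is $\QQ$-factorial, we may replace $D$ by the
exceptional $\QQ$-divisor $D-\rho^*\rho_*D$. For a suitable $a>0$, the line bundle
$M=L^{a}(-aD)$ is then numerically trivial on all fibres of $\rho$.

As $R^i\rho_*\OO_Z=0$ for $i>0$, the exponential sequence gives
\[
(R^1\rho_*\OO^*_{Z^{\an}})_y=H^2(\rho^{-1}(y),\ZZ).
\]
A numerically trivial line bundle on a projective scheme has torsion first Chern
class, so the class of $M$ in this group is torsion. The sheaf $R^2\rho_*\ZZ$ is
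algebraically constructible, so the order of this class is bounded independently
of $y$. Hence some fixed power $M^b$ is trivial near every fibre. Then $\rho_*M^b$
is invertible, and it agrees with the $ab$-th reflexive power of $\mathscr F$,
since it does so in codimension one.
\end{proof}

\begin{proposition}\label{prop:loctriv}
Let $(R,\mm)$ be a complete local ring, and let $(Y_j)$ be a compatible system of
Poisson deformations of $Y$ over the rings $R/\mm^j$. For every $y\in Y$ there is
an isomorphism of $R$-algebras
\[
\varprojlim_j\widehat\OO_{Y_j,y}\cong\widehat\OO_{Y,y}\mathbin{\widehat\otimes}R.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:qfact} and Namikawa's theorem, each $\widehat\OO_{Y_j,y}$ is a
trivial deformation. Automorphisms of a trivial deformation are exponentials of
derivations, so they lift from one order to the next. We can therefore choose the
trivializations compatibly.
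\end{proof}

\section{Formal lifts}\label{sec:formal}

We now let $X$ be any symplectic variety, with a $\QQ$-factorial terminalization
$\pi\colon Y\to X$. The main result of this section is Theorem \ref{thm:formal},
which describes all the ways of extending $\pi$ over a given formal deformation
of $X$.

\subsection{The functor of lifts}

\begin{definition}
A \emph{lift} of a Poisson deformation $X_A$ is a Poisson deformation $Y_A$ of $Y$,
together with a Poisson $A$-morphism $Y_A\to X_A$ which reduces to $\pi$. We denote
by $\Lift(X_A)$ the set of lifts, up to isomorphism over $X_A$.
\end{definition}

A lift is an isomorphism over $X_{\reg}$, and the preimage of this open set is
schematically dense in $Y_A$. It follows that lifts have no nontrivial
automorphisms, and that the bracket on $Y_A$ is determined by the morphism to
$X_A$. In particular $V\mapsto\Lift(V_A)$ is a sheaf of sets in the Zariski
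topology of $X$. Here each open set $V$ is given the $\QQ$-factorial
terminalization $\pi^{-1}(V)$.

\begin{lemma}\label{lem:fibre}
If $X$ is affine, then $\Lift(X_A)$ is the fibre of
$\pi_*\colon\PD_Y(A)\to\PD_X(A)$ over the class of $X_A$.
\end{lemma}

\begin{proof}
A lift is a Poisson deformation $Y_A$ together with an isomorphism
$\pi_*Y_A\cong X_A$. By Lemma \ref{lem:aut}, any two such isomorphisms differ by an
automorphism of $Y_A$.
\end{proof}

\subsection{Reduction to codimension two}

Let $\Sigma_1,\dots,\Sigma_r$ be the irreducible components of $\Sing X$ which have
codimension two in $X$. We allow $r=0$. For each $i$ we choose an affine open set
$V_i\subset X$ which meets $\Sigma_i$, but no $\Sigma_j$ with $j\ne i$. We put
$W_i=\pi^{-1}(V_i)$.

\begin{proposition}\label{prop:cartesian}
If $X$ is affine, then the morphism
\[
\PD_Y\longrightarrow M:=\PD_X\times_{\prod_i\PD_{V_i}}\prod_i\PD_{W_i}
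\]
is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:prorep}, the functor $M$ is prorepresented by a complete local
ring $R_M$. Its tangent space is the kernel of the difference map
\[
\delta\colon T_X\oplus\bigoplus_iT_{W_i}\longrightarrow\bigoplus_iT_{V_i}.
\]

We first show that $\delta$ is surjective. The connected components of $\Sigma$ are
the sets $\Sigma_i\cap U$. As $\HH$ is a local system, the restriction
\[
H^0(\Sigma,\HH)\longrightarrow\bigoplus_iH^0(\Sigma\cap V_i,\HH)
\]
is injective. It is then bijective, because $m(X)=\sum_im(V_i)$. Hence $T_X$
surjects onto $\bigoplus_iT_{V_i}/H^2(U\cap V_i,\CC)$. By \eqref{eq:section}, the
subspace $H^2(U\cap V_i,\CC)$ lies in the image of $T_{W_i}$. So $\delta$ is
surjective. Since $\dim T_{W_i}=\dim T_{V_i}$, we obtain
\[
\dim\ker\delta=\dim T_X=\dim T_Y.
\]

Next, let $b\in T_Y$ map to zero in $\ker\delta$. Its image in
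$H^0(U,R^2\pi_*\CC)$ is a section of a local system on $\Sigma$, and it vanishes on
a non-empty open subset of each component. So it is zero, and $b=\pi^*a$ for some
$a\in H^2(U,\CC)$. By \eqref{eq:section} we have $a=\pi_*b=0$.

Thus $R_M\to R_Y$ is bijective on cotangent spaces. Choose a surjection from a power
series ring onto $R_M$ which is bijective on cotangent spaces. The composite map to
$R_Y$ is an isomorphism, since $R_Y$ is regular. Hence $R_M\cong R_Y$.
\end{proof}

\begin{theorem}\label{thm:formal}
Let $X$ be a symplectic variety, not necessarily affine or proper.
\begin{enumerate}[\upshape(i)]
\item For every Poisson deformation $X_A$, restriction is a bijection
\[
\Lift(X_A)\longrightarrow\prod_{i=1}^r\Lift((V_i)_A).
\]
\item Given a formal Poisson deformation of $X$ over a complete local ring $R$, the
functor $A\mapsto\Lift(X_A)$ on Artin local $R$-algebras is prorepresented by a
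nonzero finite free $R$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
For affine $X$, part (i) follows from Proposition \ref{prop:cartesian} and Lemma
\ref{lem:fibre}. In general, let $V\subset X$ be affine and open, and let $I(V)$ be
the set of indices $i$ for which $\Sigma_i$ meets $V$. For such an index,
$V\cap V_i$ is affine and meets $\Sigma_i$. We apply the affine case to $V$ and to
each $V_i$, and obtain bijections
\[
\Lift(V_A)\cong\prod_{i\in I(V)}\Lift((V\cap V_i)_A)\cong\prod_{i\in I(V)}\Lift((V_i)_A).
\]
These commute with restriction to smaller affine open sets. So a tuple of lifts
over the $V_i$ determines a unique compatible system of lifts over all affine open
sets. Since lifts form a sheaf, this proves (i).

By Lemmas \ref{lem:prorep} and \ref{lem:fibre}, the functor of lifts over $V_i$ is
prorepresented by $R_i=R\otimes_{R_{V_i}}R_{W_i}$. This is a nonzero finite free
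$R$-algebra. By (i), the tensor product of the $R_i$ over $R$ has the property
claimed in (ii).
\end{proof}

\section{Algebraization}\label{sec:alg}

In this section we prove Theorem \ref{intro:main}. We return to a family
$f\colon X\to S$ of symplectic varieties of dimension $2n$, with a point $0\in S$
and a $\QQ$-factorial terminalization $\pi_0\colon Y_0\to X_0$. We assume that $S$
is normal and affine. The affine open subsets of $X_0$ which we use, including the
$V_i$, are chosen to be fibres of affine open subsets of $X$. A \emph{formal lift}
over a complete local ring is a compatible system of lifts over its Artin
quotients.

\subsection{Algebraic lifts}

\begin{definition}
Let $V\subset X_0$ be open. An \emph{algebraic lift over $V$} consists of an \'etale
morphism $N\to X$ with $N_0\cong V$, and a projective morphism $\pi\colon Y\to N$
whose fibre over $0$ is identified with $\pi_0^{-1}(V)\to V$. We require $Y\to S$ to
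be flat along this fibre.
\end{definition}

The definition makes no mention of a bracket on $Y$. This is important, since its
existence is a differential condition which we could not impose in an approximation
argument. The following lemma shows that the bracket exists anyway.

\begin{lemma}\label{lem:alg}
Let $\pi\colon Y\to N$ be an algebraic lift. After shrinking $N$ around $V$, the
following hold:
\begin{enumerate}[\upshape(i)]
\item $Y$ is normal, and $\pi$ is birational and crepant on every fibre;
\item the bracket extends to $Y$, so that the completion of $\pi$ is a formal lift
over $\widehat\OO_{S,0}$;
\item $Y\to S$ is locally trivial, with terminal fibres.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi$ is proper, an open condition which holds along the central fibre of $Y$
holds everywhere after shrinking $N$. So we may assume that $Y\to S$ is flat with
normal Gorenstein fibres of pure dimension $2n$. Then $Y$ is normal. By flatness,
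$\pi$ is an isomorphism over an open set $O\subset N$ which contains $V_{\reg}$ and
is smooth over $S$. By semicontinuity we may assume that $N\setminus O$ and its
preimage in $Y$ have fibres of dimension less than $2n$. Thus $\pi$ is birational on
every fibre, and every prime divisor in $Y\setminus\pi^{-1}(O)$ dominates $S$.

Consider $\sigma$ as a rational relative $2$-form on the smooth locus of $Y\to S$. A
pole would lie along a divisor dominating $S$, and would give a pole on a general
fibre. This is impossible because the fibres of $X$ are symplectic varieties. So
$\sigma$ is regular there, and $\sigma^n$ extends to a section of the line bundle
$\omega_{Y/S}$. This section has no zeros on the central fibre, as $\pi_0$ is
crepant, and we may assume that it has no zeros at all. This proves (i). The inverse
of $\sigma$ defines a bracket on the smooth locus, which extends to $Y$ by
normality. This proves (ii).

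Let $y$ be a point of the central fibre. By Proposition \ref{prop:loctriv}, the
complete local rings of $Y$ at $y$ and of $Y_0\times S$ at $(y,0)$ are isomorphic
over $S$. By \cite[Cor.~2.6]{Ar69}, these two pointed $S$-schemes have a common
\'etale neighbourhood. This gives (iii).
\end{proof}

From now on all algebraic lifts are shrunk as in the lemma.

\begin{lemma}\label{lem:unique}
Let $Y\to N$ and $Y'\to N'$ be algebraic lifts over $V$ and $V'$, whose completions
agree over $V\cap V'$. Then their pullbacks to $N\times_XN'$ are uniquely isomorphic
over a neighbourhood of $V\cap V'$.
\end{lemma}

\begin{proof}
Both pullbacks are birational to $N\times_XN'$. Let $\Gamma$ be the closure of the
graph of the resulting birational map between them. For $x\in V\cap V'$, the two
pullbacks become isomorphic over $\Spec\widehat\OO_{X,x}$, by Grothendieck's
existence theorem. Schematic closure commutes with flat base change, so there
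$\Gamma$ is the graph of this isomorphism. By faithful flatness, both projections of
$\Gamma$ are isomorphisms over a neighbourhood of $x$.
\end{proof}

\subsection{Approximation}

\subsubsection{Equations for a lift}

Let $\Spec A\subset X$ be open, with central fibre $V=\Spec A_0$, and put
$W=\pi_0^{-1}(V)$. Choose an ample line bundle $L$ on $W$ such that $H^1(W,L^d)=0$
for all $d\ge0$, and such that $\bigoplus_dH^0(W,L^d)$ is generated over $A_0$ by
elements $z=(z_0,\dots,z_l)$ of degree one. We fix a homogeneous exact sequence
\[
A_0[z]^b\xrightarrow{h_0}A_0[z]^a\xrightarrow{g_0}A_0[z]\to\bigoplus_dH^0(W,L^d)\to0,
\]
in which we have suppressed the shifts in degree.

Let $\OO_{S,0}\to(B,\mm)$ be a local homomorphism, and put
$A_B=A\otimes_{\OO(S)}B$. By a \emph{presentation over $B$} we mean an \'etale
$A_B$-algebra $A'$ with $A'/\mm A'=A_0$, together with homogeneous matrices $g,h$
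over $A'[z]$ which reduce to $g_0,h_0$ and satisfy $gh=0$. All relations among the
entries of $g_0$ then lift, so that $\operatorname{Tor}_1^B(A'[z]/(g),\CC)=0$. Hence
$\Proj A'[z]/(g)$ is flat over $B$ along its central fibre, which is $W$. In
particular, a presentation over $\OO_{S,0}$ spreads out to an algebraic lift over
$V$.

\begin{lemma}\label{lem:approx}
Assume that $B$ is excellent. Given a formal lift of $V$ over $\widehat B$ and an
integer $j\ge1$, there is a presentation over $B$ such that $\Proj A'[z]/(g)$
agrees with the given lift modulo $\mm^j$.
\end{lemma}

\begin{proof}
Since $H^2(W,\OO_W)=0$, the bundle $L$ extends compatibly to all orders. By the
vanishing of $H^1(W,L^d)$, the section rings of these extensions form a compatible
system of flat deformations of $\bigoplus_dH^0(W,L^d)$. We can therefore lift the
generators $z$, the equations $g_0$ and the relations $h_0$, order by order. This
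gives matrices $\hat g,\hat h$ with $\hat g\hat h=0$, whose coefficients lie in the
$\mm$-adic completion of $A_B$.

The degrees of the entries are fixed, so $gh=0$ is a finite system of polynomial
equations in the coefficients. The ring $A_B$ is excellent. By Popescu's theorem
\cite{Po}, in the form \cite[Tag 0AH5]{St}, any solution of such a system in the
completion of $A_B$ along $\mm A_B$ is congruent modulo $\mm^j$ to a solution in the
henselization along $\mm A_B$. The latter is defined over some \'etale
$A_B$-algebra $A'$ with $A'/\mm A'=A_0$.
\end{proof}

\begin{proposition}\label{prop:algebraize}
Every formal lift of $V$ over $R=\widehat\OO_{S,0}$ is the completion of an
algebraic lift.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:formal}, formal lifts over $R$ correspond to $R$-algebra
homomorphisms from a finite $R$-algebra to $R$. As $S$ is normal, $R$ is a domain, so
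there are only finitely many of these. Choose $j$ such that they are pairwise
distinct modulo $\mm^j$. Lemma \ref{lem:approx} gives an algebraic lift which agrees
with the given formal lift modulo $\mm^j$. Its completion is a formal lift by Lemma
\ref{lem:alg}, and must therefore be the given one.
\end{proof}

\subsubsection{The base change}

Theorem \ref{thm:formal} provides a formal lift over a finite extension of
$\widehat\OO_{S,0}$. We must still see that the extension can be taken to be
algebraic.

\begin{proposition}\label{prop:base}
After replacing $S$ by an \'etale neighbourhood of $0$, there is a finite surjection
$S'\to S$, with $S'$ normal and a single point $0'$ over $0$, such that
$X\times_SS'$ has a formal lift along all of $X_0$ over $\widehat\OO_{S',0'}$.
\end{proposition}

\begin{proof}
Let $R=\widehat\OO_{S,0}$, let $R^h$ be the henselization of $\OO_{S,0}$, and let
$R_i$ be the finite free $R$-algebra which prorepresents lifts over $V_i$. We apply
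Lemma \ref{lem:approx} to the universal lift, and obtain a presentation $(A',g,h)$
for $V_i$ over $R_i$.

The multiplication table of $R_i$, the \'etale algebra $A'$, the matrices $g,h$ and
the identity $gh=0$ are all defined over a finitely generated
$\OO_{S,0}$-subalgebra $C\subset R$. By Artin approximation \cite[Thm.~1.10]{Ar69},
there is an $\OO_{S,0}$-algebra homomorphism $C\to R^h$ which agrees with $C\to R$
modulo the maximal ideal. Base change along it does not alter any of the closed
fibres. So it yields a finite free local $R^h$-algebra $B_i$, and a presentation for
$V_i$ over $B_i$.

Divide the tensor product of the $B_i$ over $R^h$ by a minimal prime, and let $B$ be
the normalization of the quotient. This is a normal local domain which contains
$R^h$ and is finite over it. Each $V_i$ has a presentation over $B$. We spread $B$
and these presentations out over an \'etale neighbourhood of $0$. This gives
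$S'\to S$ as in the statement, together with an algebraic lift of $X\times_SS'$ over
each $V_i$. Their completions are formal lifts by Lemma \ref{lem:alg}, and by Theorem
\ref{thm:formal} they come from a formal lift along $X_0$.
\end{proof}

\subsection{Proof of Theorem \ref{intro:main}}\label{sec:proof}

Choose $S'$ and a formal lift as in Proposition \ref{prop:base}. We cover $X_0$ by
affine open sets $V$. By Proposition \ref{prop:algebraize}, applied over $S'$, the
formal lift is the completion of an algebraic lift $Y_V\to N_V$ over each $V$. These
have properties (i)--(iii) of the theorem by Lemma \ref{lem:alg}. If $X$ is affine we
take $V=X_0$, and we are done.

In general, each $Y_V\to N_V$ defines at every point of $V$ the germ of a normal
proper modification of $(X\times_SS')^{\an}$. By Lemma \ref{lem:unique}, this germ
does not depend on $V$. Modifications have no nontrivial automorphisms, so their
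isomorphism classes form a sheaf of sets. We have constructed a section of this
sheaf over the closed subset $X_0^{\an}$ of a paracompact space, and such a section
extends to an open neighbourhood $N$ \cite[II.3.3.1]{Go}. This gives
$\pi\colon Y\to N$. The required properties hold near $Y_0$, and hence everywhere
after shrinking $N$. \qed

\medskip

The proof shows that the base change is needed only to produce lifts over the sets
$V_i$. In particular, none is needed if $X_0$ is smooth in codimension two.

\section{One-parameter families}\label{sec:curves}

When the general fibre is smooth and the base is a curve, the local lifts modify
only the special fibre. This allows us to glue them to the rest of the family.

\subsection{Proof of Theorem \ref{intro:curve}}

There are finitely many singular fibres, and we fix a $\QQ$-factorial
terminalization of each. At each of the corresponding points of $S$, the base change
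of Proposition \ref{prop:base} is, \'etale locally, the extraction of a root of a
local parameter. Choose a finite surjection $S'\to S$ of smooth curves whose
ramification indices over these points are all sufficiently divisible. Then
$X'=X\times_SS'$ has a formal lift along each singular fibre.

As in Section \ref{sec:proof} we obtain algebraic lifts $Y_V\to N_V$, and we may
assume that each $N_V$ lies over only one singular fibre, say $X_0$. For $t\ne0$,
the map $(Y_V)_t\to(N_V)_t$ is a projective crepant birational morphism from a normal
scheme to a smooth one. It has no exceptional divisors, so it is an isomorphism. By
flatness, $Y_V\to N_V$ is an isomorphism away from the central fibre. Since
$Y_V\to S'$ is locally trivial and its other fibres are smooth, the central fibre is
smooth too.

The schemes $N_V$, together with the complement of the singular fibres, form an
\'etale cover of $X'$. On this last member we take the identity. By Lemma
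\ref{lem:unique} and the preceding paragraph, the chosen modifications are isomorphic
on all overlaps. The isomorphisms are unique, so they satisfy the cocycle condition.
\'Etale descent now gives the algebraic space $Y\to X'$, and all its properties can
be checked on the cover. \qed

\subsection{Proof of Theorem \ref{intro:special}}

The given resolution is defined over a finite extension of the function field of
the base. It therefore spreads out over a dense open subset of a finite cover. After
restricting to a suitable curve, we may assume that $S$ is a smooth curve, that
$X_0$ is the fibre in question, and that there is a projective simultaneous crepant
resolution $Y^\circ$ over $S\setminus\{0\}$.

The variety $X$ is Gorenstein. By inversion of adjunction \cite[Thm.~5.50]{KM98},
the pair $(X,X_0)$ is plt and $X$ is canonical. Extend $Y^\circ$ to a projective
resolution of $X$, and run a minimal model program with scaling over $X$
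\cite{BCHM}. This does not change $Y^\circ$, whose canonical class is trivial over
$X$. By the negativity lemma it ends with a crepant morphism $X'\to X$.

An exceptional divisor of $X'\to X$ lying over $0$ would have discrepancy at most
$-1$ with respect to $(X,X_0)$, so there is none. Thus $X'_0$ is the strict transform
of $X_0$ and $(X',X'_0)$ is plt. By \cite[Prop.~5.51]{KM98} the fibre $X'_0$ is
normal. By adjunction $X'_0\to X_0$ is crepant, so $X'_0$ is a symplectic variety.
The bracket is regular on $Y^\circ$ and at the generic point of $X'_0$, hence on all
of $X'$. So $X'\to S$ is a family of symplectic varieties with smooth general fibre.
By Theorem \ref{intro:curve}, a $\QQ$-factorial terminalization of $X'_0$ is smooth.
It is a projective crepant resolution of $X_0$. \qed

\subsection{Nearby cycles}

\begin{proposition}\label{prop:nearby}
In the situation of Theorem \ref{intro:curve}, let $\pi_0\colon Y_0\to X_0$ be a
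$\QQ$-factorial terminalization of a fibre. The complex of nearby cycles $\psi_f\ZZ$
on $X_0$ is isomorphic to $R\pi_{0*}\ZZ$, and its monodromy has finite order. In
particular, the Milnor fibre of $f$ at $x\in X_0$ has the same integral cohomology as
$\pi_0^{-1}(x)$, and its odd Betti numbers vanish.
\end{proposition}

\begin{proof}
A base change with ramification index $e$ leaves the nearby cycles unchanged, and
replaces the monodromy by its $e$-th power. Nearby cycles commute with direct image
under the proper map $Y\to X\times_SS'$, which is an isomorphism on the nearby
fibres. Since $Y\to S'$ is smooth, its nearby cycles are $\ZZ_{Y_0}$, with trivial
monodromy. The last assertion follows from Kaledin's theorem that the fibres of a
projective symplectic resolution have no odd rational cohomology
\cite[Thm.~2.12]{Ka}.
\end{proof}

\section{Examples}\label{sec:examples}

We first spell out our results for symmetric products. Let $Z$ be any smooth surface
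with a nowhere vanishing $2$-form, such as $(\CC^*)^2$, the cotangent bundle of a
curve, or the complement of an anticanonical divisor in a rational surface. Let
$X\to S$ be a one-parameter family of symplectic varieties with smooth general fibre
and with $X_0=\Sym^nZ$, where $n\ge2$. The Hilbert--Chow morphism is a projective
crepant resolution of $X_0$, and the singular locus of $X_0$ is the irreducible big
diagonal. By Theorem \ref{thm:formal}, the whole problem is therefore decided on an
open set where at most two of the points collide. Theorem \ref{intro:curve} shows that, after a base change, the fibre
$\Sym^nZ$ can be replaced by $\Hilb^nZ$ without changing the nearby fibres. By
Proposition \ref{prop:nearby}, the Milnor fibre at a cycle $n[z]$ has the cohomology
of the punctual Hilbert scheme. By \cite{ES} this is torsion free, and $b_{2i}$ is the
number of partitions of $n$ into $n-i$ parts.

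Finally, algebraic spaces cannot be avoided in Theorem \ref{intro:curve}, even if $X$
is affine. The reason is the same as for proper families of surfaces \cite{Ar74}.
Take a family of quartic surfaces over an affine curve, whose geometric generic fibre
has Picard group generated by the hyperplane class, and whose only singular fibre has
a single node. Let $X$ be the complement of a plane section which misses the node.
The Poincar\'e residue makes this a family of symplectic surfaces. Its fibres are
integral, and the Picard group of its generic fibre stays trivial under every finite
field extension. So $X\times_SS'$ is locally factorial for every finite cover $S'$ by
a smooth curve. By van der Waerden's purity theorem, the small resolution
$Y\to X\times_SS'$ cannot be a scheme. It becomes projective over an \'etale
neighbourhood of the singular fibre, as Theorem \ref{intro:main} predicts.

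\end{document}
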